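\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}
\counterwithout{subsection}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jump}{\vskip 2mm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{Hearing the Puiseux exponents of an algebraic curve}
\author{Claude}
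\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Laplace spectrum of a complex plane curve with one singular branch determines the topological type of that branch. With several branches the heat trace expansion no longer suffices, but the spectra of the Kodaira Laplacians of \( \mathcal{O}(k) \) determine the type of every branch.
\end{abstract}

\maketitle

\section{Introduction}

Let \( C \subset \PP^N \), \( N \geq 2 \), be a reduced complex projective curve and let \( h \) be a Hermitian metric on \( \PP^N \), for instance the Fubini-Study metric. The regular part of \( C \) is a Riemannian surface, and the Friedrichs extension \( \Delta \) of its Laplacian on functions has discrete spectrum. If \( \nu : X \longrightarrow C \) is the normalization, each \( p \in X \) corresponds to a \emph{branch} of \( C \). The induced metric has total angle \( 2\pi n_p \) at \( p \), where \( n_p \) is the multiplicity of the branch. The branch is \emph{singular} if \( n_p \geq 2 \).

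\jump

The spectral theory of cone points goes back to Cheeger \cite{cheeger83} and to Br\"uning and Seeley \cite{BS87}. For algebraic curves, Br\"uning and Lesch \cite{BL94, BL96} proved that the \emph{heat trace} has a complete asymptotic expansion
\[ \tr e^{-t\Delta} \sim \sum_{\gamma} c_\gamma t^{\gamma} + \sum_{j \geq 1} \ell_j t^j \log t, \qquad t \to 0^+, \]
where the \( \gamma \geq -1 \) are rational numbers with bounded denominators. They also found
\[ c_0 = \frac{e(X)}{6} + \frac{1}{12} \sum_{p} \Big( n_p + \frac{1}{n_p} - 2 \Big), \]
with \( e(X) \) the Euler characteristic. The spectrum and the genus together therefore tell whether \( C \) has a singular branch.

\jump

This leaves open, in the spirit of Kac's question \cite{kac66}, whether one can hear \emph{which} singularities the curve has. The embedded topological type of a plane branch is equivalent to its \emph{characteristic Puiseux exponents}, see \cite{wall04}. The cone angle does not see these exponents. Indeed, any two branches of the same multiplicity have neighborhoods that are bi-Lipschitz equivalent, for the inner metrics, with constant arbitrarily close to one. To our knowledge, it was not known whether the spectrum determines the characteristic exponents, even for curves with a single cusp.

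\jump

We show that in this case it does. For any curve, any Hermitian metric and any positive integer \( d \), we prove that the first exponent of the heat trace outside \( d^{-1}\ZZ \) is \( \mu - 1 \), where \( \mu \) is the smallest Puiseux exponent outside \( d^{-1}\ZZ \) among all the branches, see Theorem \ref{thm:heat}. For example, the branches \( y = x^{3/2} + x^{7/4} \) and \( y = x^{3/2} + x^{9/4} \) are told apart by the first power of \( t \) with denominator four, which is \( t^{3/4} \) for the former and \( t^{5/4} \) for the latter. It follows that isospectral plane curves with one singular branch each have topologically equivalent singular branches. It also follows that, for every curve, the spectrum determines the least common multiple of the multiplicities \( n_p \). In particular, singular branches are detected without knowing the genus.

\jump

For curves with several singular branches we prove a negative and a positive result. Theorem \ref{thm:equal} gives plane curves and Hermitian metrics whose heat trace expansions agree to all orders, although the curves differ in the types of their cusps, in the number of cusps and in genus. Theorem \ref{thm:kodaira} shows that all the branches are recovered once the Fubini-Study Laplacian is twisted by \( \mathcal{O}(k) \). A branch of multiplicity \( n \) creates \( n - 1 \) eigenvalues \( \lambda(k) \) in the first spectral gap of the Kodaira Laplacian. For each of them, \( \lambda(k)/k^2 \) is asymptotic to a Puiseux series in \( 1/k \) with the same characteristic exponents as the branch. We do not decide whether the full spectrum of \( \Delta \) alone separates several branches, and we do not consider intersection multiplicities between different branches.

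\jump

Besides \cite{BL96}, the closest results on the heat trace concern rotationally symmetric cone points, for which the coefficient of \( t^{1/2} \) has been studied by Suleymanova \cite{suleymanova17b} and by Schueth \cite{schueth25}. Suleymanova \cite{suleymanova17a} also used the constant term to show that a simply connected surface with flat cone points is not isospectral to a smooth closed surface. Eigenvalues between the Landau levels of an exact cone are known in the physics literature, see Furtado et al.\ \cite{furtado94} and Biswas and Son \cite{biswas-son16}. For Landau levels on smooth compact manifolds we refer to Charles \cite{charles20}. Our passage from the cone to the curve follows the scheme of localization and quasimodes of Simon \cite{simon83}.

\jump

The paper has two parts. The first one concerns arbitrary branched metrics on a Riemann surface. Section \ref{sec:branched} introduces them, together with the balanced polynomials in their Taylor coefficients. Sections \ref{sec:kernel} and \ref{sec:cone} study the heat kernel away from and near a cone point. In Section \ref{sec:trace} we match the two descriptions. This reproves the expansion of Br\"uning and Lesch, and shows that each fractional coefficient is given by balanced polynomials with positive linear term. Sections \ref{sec:landau} and \ref{sec:low} establish the same kind of structure for the low eigenvalues of the Kodaira Laplacian.

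\jump

The second part turns to algebraic curves. Section \ref{sec:characteristic} recalls the characteristic exponents, and Section \ref{sec:induced} locates them in the Taylor series of the induced metric. The curves with equal heat expansions are constructed in Section \ref{sec:equal}. The two main theorems are proved in Section \ref{sec:main}.

\section{General results}

\subsection{Branched metrics} \label{sec:branched}

Let \( X \) be a compact Riemann surface, possibly disconnected, and let \( \Sigma \subset X \) be finite. A \emph{branched metric} is a smooth conformal metric \( g \) on \( X \setminus \Sigma \) with the following property. For each \( p \in \Sigma \) there are an integer \( n = n_p \geq 2 \) and a holomorphic coordinate \( z \) centered at \( p \) such that
\begin{equation} \label{eq:metric}
g = \rho\, |\dd x|^2, \qquad x = z^n, \qquad \rho = 1 + V,
\end{equation}
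where \( V \) is a smooth function of \( z \) with \( V(0) = 0 \). We fix these coordinates. We put \( r = |x| \) near \( \Sigma \) and extend \( r \) to a continuous function \( X \longrightarrow [0,1] \) vanishing only on \( \Sigma \).

The Laplacian \( \Delta = \Delta_g \) is the non-negative operator on \( L^2(X, \dd A_g) \) associated with the Dirichlet integral on the Sobolev space \( H^1(X) \). It has compact resolvent. Since points have zero capacity, it is the Friedrichs extension from the complement of any finite set containing \( \Sigma \).

\jump

The \emph{flat cone} \( \CC_n \) is the \( z \)-plane with the metric \( |\dd x|^2 \). Its area element is \( \dd A_0 = r\, \dd r\, \dd\vartheta \), with \( \vartheta = \arg x \in [0, 2\pi n] \). We write \( \Delta_0 \) for its Laplacian and \( B_R = \{ r < R \} \).

For \( a \in n^{-1}\ZZ \) we set \( x^a := z^{na} \). The Taylor series at \( p \) of a smooth function \( f \) will be written
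\[ \sum_{a, b} f_{ab}\, x^a \bar{x}^b, \qquad a, b \in n^{-1}\ZZ_{\geq 0}, \]
and \( f_{ab} := 0 \) for all other indices.

\begin{definition}
Regard the \( V_{ab} \) with \( (a,b) \neq (0,0) \), and the \( f_{ab} \), as variables. A monomial
\[ V_{a_1 b_1} \cdots V_{a_j b_j} \qquad \textrm{or} \qquad f_{a_0 b_0} V_{a_1 b_1} \cdots V_{a_j b_j} \]
is \emph{balanced of weight} \( \gamma \) if \( \sum a_i = \sum b_i = \gamma \). A linear combination of such monomials of the first, resp.\ second, kind is a \emph{balanced polynomial of weight} \( \gamma \) in \( V \), resp.\ in \( (f, V) \).
\end{definition}

There are finitely many balanced monomials of each weight, and none unless \( \gamma \in n^{-1}\ZZ_{\geq 0} \). We say that a polynomial is \emph{universal} if its coefficients do not depend on \( X \), \( g \) or \( f \). They may depend on \( n \).

\begin{definition}
Let \( d \) be a positive integer and let \( \alpha > 0 \), \( \alpha \notin d^{-1}\ZZ \). The germ \( V \) is \emph{\( (d, \alpha) \)-adapted} if \( V_{\alpha 0} = V_{0 \alpha} = 0 \), and \( V_{ab} \neq 0 \) implies that both \( a \) and \( b \) belong to \( d^{-1}\ZZ \cup [\alpha, \infty) \).
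\end{definition}

\begin{lemma} \label{lemma:balanced}
Let \( V \) be \( (d, \alpha) \)-adapted and let \( \gamma \leq \alpha \), \( \gamma \notin d^{-1}\ZZ \). Then every balanced monomial in \( V \) of weight \( \gamma \), other than \( V_{\alpha\alpha} \), vanishes.
\end{lemma}
\begin{proof}
Suppose that \( V_{a_1 b_1} \cdots V_{a_j b_j} \neq 0 \). Some \( a_i \) lies outside \( d^{-1}\ZZ \), so \( a_i \geq \alpha \). Hence \( a_i = \gamma = \alpha \), and the other first indices are zero. Similarly \( b_l = \alpha \) for some \( l \), and the other second indices are zero. If \( l \neq i \), the monomial contains the factor \( V_{\alpha 0} = 0 \). Thus \( l = i \), and there is no other factor.
\end{proof}

\subsection{Heat kernel} \label{sec:kernel}

We will use the heat kernel \( K_t(q, q') \) of a branched metric. We will also use the heat kernel \( K^W_t \) of the metric \( (1 + W)|\dd x|^2 \) on \( \CC_n \), where \( W \) is real and measurable with \( |W| \leq 1/2 \). Throughout, \( c \) denotes a positive constant that may change from line to line.

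The map \( z \mapsto |z|^{n-1} z \) is bi-Lipschitz from \( \CC_n \) to the Euclidean plane. All these Laplacians are therefore uniformly elliptic operators in divergence form with bounded measurable coefficients. By \cite{aronson67, saloff92}, their heat kernels are continuous, strictly positive on each connected component, and satisfy
\begin{equation} \label{eq:gauss}
K_t(q, q') \leq c\, t^{-1} \exp\big( -\dist(q, q')^2 / ct \big)
\end{equation}
for \( 0 < t \leq 1 \), and for all \( t > 0 \) on the cone.

Suppose that two such surfaces, with kernels \( K \) and \( K' \), coincide near a closed ball of radius \( D \) centered at \( q \). Then
\begin{equation} \label{eq:local}
|K_t(q, q) - K'_t(q, q)| \leq c\, t^{-1} e^{-D^2/ct}, \qquad 0 < t \leq 1.
\end{equation}
For \( t \geq D^2 \) this is immediate from \eqref{eq:gauss}. For \( t < D^2 \), the maximum principle bounds the difference between \( K_t(q,q) \) and the Dirichlet kernel of the ball by the supremum of \( K_s(q', q) \) over \( s \leq t \) and \( \dist(q, q') = D \). The same holds for \( K' \), and \eqref{eq:gauss} applies again.

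\jump

On a smooth closed surface, \( K_t(q, q) \sim \sum_{j \geq 0} u_j(q) t^{j-1} \), see \cite{gilkey95}. This holds uniformly over families of metrics that are bounded in \( C^\infty \) and bounded from below. Here \( u_0 = 1/4\pi \), and \( u_j \) is a linear combination of complete contractions, of total order \( 2j \), of covariant derivatives of the curvature. For a metric \( \rho |\dd x|^2 \) this gives
\[ u_j\, \dd A_g = U_j(\rho)\, \dd A_0, \]
where \( U_j \) is a polynomial in \( \rho^{\pm 1} \) and the derivatives of \( \rho \). Each of its monomials contains exactly \( j \) derivatives \( \partial_x \) and \( j \) derivatives \( \partial_{\bar{x}} \).

The operator \( x^i \partial_x^i \) is a polynomial in \( z \partial_z \), and multiplies \( x^a \bar{x}^b \) by a constant. Hence, for \( f \) smooth, \( r^{2j} f U_j(\rho) \) is a smooth function of \( z \) near \( p \in \Sigma \), and
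\begin{equation} \label{eq:Q}
Q_{j, \gamma} := \big( r^{2j} f U_j(\rho) \big)_{\gamma\gamma}
\end{equation}
is a universal balanced polynomial of weight \( \gamma \) in \( (f, V) \).

\begin{lemma} \label{lemma:outer}
For a branched metric, every \( M \geq 1 \) and \( 0 < t \leq r(q)^2 \),
\[ \Big| K_t(q, q) - \sum_{j < M} u_j(q) t^{j-1} \Big| \leq c_M\, t^{M-1} r(q)^{-2M}. \]
\end{lemma}
\begin{proof}
Let \( q \) be close to \( p \in \Sigma \), and use the coordinate \( \xi = x / x(q) \), \( |\xi - 1| < 1/2 \), around \( q \). Then \( r(q)^{-2} g = \rho\big(z(q) \xi^{1/n}\big) |\dd \xi|^2 \). These metrics are bounded in \( C^\infty \) and bounded from below, uniformly in \( q \). Their restrictions to \( |\xi - 1| < 1/4 \) extend to a family of metrics on a torus with the same properties. Apply the smooth expansion and \eqref{eq:local} at time \( t / r(q)^2 \), and scale back. For \( q \) away from \( \Sigma \) the same argument works without scaling.
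\end{proof}

The sign in the next lemma will prevent cancellations between different cone points.

\begin{lemma} \label{lemma:positive}
For \( n \geq 2 \) and \( \gamma \geq 0 \), the integral
\[ \tau_n(\gamma) := \int_{\CC_n} r^{2\gamma} \Big( \frac{1}{4\pi} - K^0_1(z, z) \Big) \dd A_0 \]
converges and is strictly positive.
\end{lemma}
\begin{proof}
The functions on \( \CC_n \) invariant under the \( n \)-th roots of unity are the pull-backs of the functions on the \( x \)-plane. The pull-back multiplies both the Dirichlet integral and the squared \( L^2 \) norm by \( n \), so it intertwines the heat semigroups. Hence \( \sum_{\omega^n = 1} K^0_1(z, \omega z) = 1/4\pi \). The integrand is thus \( r^{2\gamma} \sum_{\omega \neq 1} K_1^0(z, \omega z) > 0 \). Since \( \dist(z, \omega z) = 2r \) for \( \omega \neq 1 \), it is integrable by \eqref{eq:gauss}.
\end{proof}

\subsection{Perturbations of the flat cone} \label{sec:cone}

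For \( F \in L^\infty(\CC_n) \) with bounded support, set
\[ \Phi(F, W) := \int_{\CC_n} F(z)\, K^W_1(z, z)\, (1 + W)\, \dd A_0. \]

\begin{lemma} \label{lemma:holomorphic}
There are \( \eta, c > 0 \), depending only on \( n \), such that \( \Phi(F, \cdot) \) extends holomorphically to the complex ball \( \| W \|_\infty < \eta \). If \( F \) is supported in \( B_R \), then \( |\Phi(F, W)| \leq c R^2 \| F \|_\infty \) on this ball.
\end{lemma}
\begin{proof}
By the conformal invariance of the Dirichlet integral, the Laplacian of \( (1 + W)|\dd x|^2 \) is \( \Delta_W = (1 + W)^{-1} \Delta_0 \), with the same domain as \( \Delta_0 \). Let \( \Gamma \) be the contour formed by the two rays \( -1 + s e^{\pm i \pi/4} \), \( s \geq 0 \). For \( \zeta \in \Gamma \), the operators \( \zeta (\Delta_0 - \zeta)^{-1} \) and \( (\Delta_0 + 1)(\Delta_0 - \zeta)^{-1} \) are uniformly bounded. If \( \eta \) is small, the series
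\[ (\Delta_0 - \zeta - \zeta W)^{-1} = \sum_{j \geq 0} (\Delta_0 - \zeta)^{-1} \big( \zeta W (\Delta_0 - \zeta)^{-1} \big)^j \]
converges geometrically, uniformly on \( \Gamma \). It still does so after multiplication by \( \Delta_0 + 1 \) on either one of the two sides. With the appropriate orientation of \( \Gamma \), the operator
\[ S(W) := \frac{1}{2\pi i} \int_\Gamma e^{-\zeta/2} (\Delta_0 - \zeta - \zeta W)^{-1} \dd\zeta \]
satisfies \( e^{-\Delta_W/2} = S(W)(1 + W) \) for real \( W \). Both \( (\Delta_0 + 1) S(W) \) and \( S(W)(\Delta_0 + 1) \) are bounded holomorphic functions of \( W \) with values in the bounded operators.

By \eqref{eq:gauss}, the squared Hilbert-Schmidt norm of \( \one_{B_R} (\Delta_0 + 1)^{-1} \) is
\[ \int_{B_R} \int_0^\infty s e^{-s} K^0_s(z, z)\, \dd s\, \dd A_0 \leq c R^2. \]
So \( \one_{B_R} S(W) \) and \( S(W) \one_{B_R} \) are holomorphic with values in the Hilbert-Schmidt class, with norms at most \( cR \). The required extension is
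\[ \tr\big( F S(W) (1 + W) S(W) \one_{B_R} (1 + W) \big). \qedhere \]
\end{proof}

\begin{lemma} \label{lemma:inner}
Let \( g \) be a branched metric, \( f \in C^\infty(X) \), \( p \in \Sigma \), and \( M \geq 1 \) an integer. Let \( R \geq 1 \) and assume that \( \delta := R \sqrt{t} \) is sufficiently small. Then, on the disk \( B_\delta \) around \( p \),
\[ \int_{B_\delta} f K_t(q, q)\, \dd A_g = \sum_{\gamma < M} I_\gamma(R)\, t^\gamma + O\big( R^2 \delta^{2M} + R^2 e^{-R^2/c} \big). \]
Here \( I_\gamma(R) \) is a balanced polynomial of weight \( \gamma \) in \( (f, V) \) whose coefficients depend only on \( n \), \( \gamma \) and \( R \). The coefficient of the monomial \( f_{\gamma\gamma} \) is \( \int_{B_R} r^{2\gamma} K_1^0(z, z)\, \dd A_0 \).
\end{lemma}
\begin{proof}
By \eqref{eq:local}, replacing \( X \) by the cone with metric \( (1 + V \one_{B_{2\delta}}) |\dd x|^2 \) changes the integral by \( O(R^2 e^{-R^2/c}) \). After a dilation, the new integral is \( \Phi(F, W) \) with
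\[ F(z) = f\big(t^{1/2n} z\big) \one_{B_R}, \qquad W(z) = V\big(t^{1/2n} z\big) \one_{B_{2R}}. \]
By Lemma \ref{lemma:holomorphic} and Cauchy's estimates, \( \Phi(F, W) = \sum_j \Phi_j(F; W, \dots, W) \), where the multilinear form \( \Phi_j \) has norm \( O_j(R^2) \). Since \( \| W \|_\infty = O(\delta^{1/n}) \), the terms with \( j \geq 2nM \) add up to \( O(R^2 \delta^{2M}) \).

In the other terms we replace \( f \) and \( V \) by their Taylor polynomials with \( a + b < 2M \), and expand. The function \( t^{(a+b)/2} x^a \bar{x}^b \) is bounded by \( (2\delta)^{a+b} \) on \( B_{2R} \). Up to \( O(R^2 \delta^{2M}) \), we obtain the sum of the terms
\[ t^{\sum (a_i + b_i)/2} f_{a_0 b_0} V_{a_1 b_1} \cdots V_{a_j b_j}\, \Phi_j\big( x^{a_0} \bar{x}^{b_0} \one_{B_R};\, x^{a_1} \bar{x}^{b_1} \one_{B_{2R}}, \dots, x^{a_j} \bar{x}^{b_j} \one_{B_{2R}} \big) \]
with \( \sum (a_i + b_i) < 2M \). Rotations of \( z \) are isometries of \( \CC_n \), so \( \Phi_j \) is unchanged when all its arguments are rotated. Such a term therefore vanishes unless \( \sum a_i = \sum b_i \). The last assertion is the case \( j = 0 \).
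\end{proof}

\subsection{The asymptotic expansion of the heat trace} \label{sec:trace}

We first expand the weighted trace
\[ T(t) := \tr\big( f e^{-t\Delta} \big) = \int_X f K_t(q, q)\, \dd A_g, \]
where \( f \in C^\infty(X) \) is real. Let \( j < M \) be non-negative integers. By \eqref{eq:Q}, the mean of \( r^{2j} f U_j(\rho) \) over a small circle around \( p \) is \( \sum_{\gamma < M} Q_{j, \gamma} r^{2\gamma} + O(r^{2M}) \). Hence there is a constant \( A_j \), the \emph{finite part} of \( \int f u_j\, \dd A_g \), such that
\begin{equation} \label{eq:finite-part}
\begin{split}
\int_{r \geq \delta} f u_j\, \dd A_g = A_j & - \sum_{p \in \Sigma} \pi n_p \bigg( Q_{j, j-1} \log \delta^2 + \sum_{\substack{\gamma < M \\ \gamma \neq j - 1}} Q_{j, \gamma} \frac{\delta^{2(\gamma - j + 1)}}{\gamma - j + 1} \bigg) \\
& + O\big( \delta^{2(M - j + 1)} \big).
\end{split}
\end{equation}
In sums over \( \Sigma \), polynomials are always evaluated on the Taylor coefficients at \( p \).

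\begin{proposition} \label{prop:weighted}
There are universal balanced polynomials \( P_{n, \gamma} \) of weight \( \gamma \) in \( (f, V) \) such that
\[ T(t) \sim \sum_{j \geq 0} t^{j-1} \Big( A_j - \sum_{p \in \Sigma} \pi n_p Q_{j, j-1} \log t \Big) + \sum_{\gamma \geq 0} t^\gamma \sum_{p \in \Sigma} P_{n_p, \gamma}. \]
If \( \gamma \in n^{-1}\ZZ_{\geq 0} \) is not an integer, the coefficient of \( f_{\gamma\gamma} \) in \( P_{n, \gamma} \) is \( -\tau_n(\gamma) \). The expansion is uniform when \( f \) and the conformal factor of \( g \) depend smoothly on a parameter in \( [0, 1] \).
\end{proposition}
\begin{proof}
Fix \( M \geq 2 \) and split the integral at \( r = \delta = R \sqrt{t} \). On \( \{ r \geq \delta \} \), the error in Lemma \ref{lemma:outer} integrates to \( O(t^{M-1} \delta^{2 - 2M}) = O(R^{2 - 2M}) \). Notice that \( t^{j-1} \delta^{2(\gamma - j + 1)} = t^\gamma R^{2(\gamma - j + 1)} \). Thus \eqref{eq:finite-part} and Lemma \ref{lemma:inner} give
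\begin{equation} \label{eq:matching}
\begin{split}
T(t) = \sum_{j < M} t^{j-1} \Big( A_j - \sum_p \pi n_p Q_{j, j-1} \log t \Big) & + \sum_{\gamma < M} t^\gamma J_\gamma(R) \\
& + O\big( R^2 \delta^{2M} + R^{2 - 2M} \big),
\end{split}
\end{equation}
where \( J_\gamma(R) \) is the sum over \( \Sigma \) of the balanced polynomials
\begin{equation} \label{eq:J}
I_\gamma(R) - \pi n \sum_{j < M} Q_{j, \gamma} \frac{R^{2(\gamma - j + 1)}}{\gamma - j + 1}.
\end{equation}
For \( j = \gamma + 1 \), the fraction is to be read as \( \log R^2 \).

\jump

The left-hand side of \eqref{eq:matching} does not depend on \( R \). Take \( R \) large, \( R' \in [R, 2R] \) and \( t = s R^{-4} \) with \( s \in [1, 2] \), so that \( \delta = O(1/R) \) for both radii. Subtracting the two instances of \eqref{eq:matching}, we get
\[ \sum_{\gamma < M} s^\gamma R^{-4\gamma} \big( J_\gamma(R) - J_\gamma(R') \big) = O(R^{2 - 2M}). \]
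The finitely many functions \( s^\gamma \) are linearly independent on \( [1, 2] \). Therefore
\[ J_\gamma(R) - J_\gamma(R') = O(R^{4\gamma + 2 - 2M}). \]
We sum this over dyadic intervals. If \( \gamma < (M-1)/2 \), then \( J_\gamma(R) \) has a limit \( J_\gamma(\infty) \), from which it differs by \( O(R^{4\gamma + 2 - 2M}) \). For the remaining \( \gamma \) we get \( J_\gamma(R) = O(R^{4\gamma + 2 - 2M} \log R) \). With \( R = t^{-1/4} \), the last two terms of \eqref{eq:matching} become
\[ \sum_{\gamma < (M-1)/2} J_\gamma(\infty)\, t^\gamma + O\big( t^{(M-1)/2} |\log t| \big). \]
As \( M \) is arbitrary, \( T(t) \) has a complete expansion. By uniqueness of its coefficients, \( J_\gamma(\infty) \) does not depend on \( M \). All the estimates are uniform in the parameter.

\jump

Any finite jets of real germs \( f \) and \( V \), with \( V(0) = 0 \), occur on a surface for which \( \Sigma \) is a single point. So the polynomials \eqref{eq:J} converge pointwise on the space of such jets. They lie in a fixed finite-dimensional space, hence they converge coefficientwise to a universal balanced polynomial \( P_{n, \gamma} \).

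Finally, \( U_0(1) = 1/4\pi \) and \( U_j(1) = 0 \) for \( j \geq 1 \). The coefficient of \( f_{\gamma\gamma} \) in \eqref{eq:J} is then
\[ \int_{B_R} r^{2\gamma} K_1^0(z, z)\, \dd A_0 - \frac{n R^{2\gamma + 2}}{4(\gamma + 1)} = \int_{B_R} r^{2\gamma} \Big( K^0_1(z, z) - \frac{1}{4\pi} \Big) \dd A_0, \]
which tends to \( -\tau_n(\gamma) \).
\end{proof}

Taking \( f = 1 \) we obtain
\begin{equation} \label{eq:expansion}
\tr e^{-t\Delta} \sim \sum_{\gamma} c_\gamma t^\gamma + \sum_{j \geq 1} \ell_j t^j \log t, \qquad \ell_j = -\sum_{p \in \Sigma} \pi n_p \big( r^{2j+2} U_{j+1}(\rho) \big)_{jj}.
\end{equation}
There is no term in \( t^0 \log t \), for any \( f \), because \( Q_{1, 0} = 0 \). To find the linear part of \( c_\gamma \) we use the classical formula for the conformal variation of the heat trace.

\begin{proposition} \label{prop:trace}
For \( \gamma \notin \ZZ \) one has \( c_\gamma = \sum_{p \in \Sigma} H_{n_p, \gamma} \), where \( H_{n, \gamma} \) is a universal balanced polynomial of weight \( \gamma \) in \( V \). If \( \gamma \in n^{-1}\ZZ_{> 0} \), the coefficient of \( V_{\gamma\gamma} \) in \( H_{n, \gamma} \) is \( \gamma\, \tau_n(\gamma) > 0 \).
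\end{proposition}
\begin{proof}
Choose a branched metric \( g_0 \) equal to \( |\dd x|^2 \) near each point of \( \Sigma \). Write \( g = (1 + V) g_0 \), which extends the germs \( V \) to a smooth function on \( X \). For \( s \in [0, 1] \), put
\[ g_s = (1 + sV) g_0, \qquad f_s = \frac{V}{1 + sV}, \qquad T_s(t) = \tr\big( f_s e^{-t\Delta_{g_s}} \big). \]
The eigenvalues \( \lambda \) and the normalized eigenfunctions \( \phi \) of \( \Delta_{g_s} = (1 + sV)^{-1} \Delta_{g_0} \) can be chosen analytic in \( s \), see \cite[Chap.~VII]{kato76}. They satisfy \( \partial_s \lambda = -\lambda \int f_s |\phi|^2 \dd A_{g_s} \). In particular \( |\partial_s \lambda| \leq c \lambda \), so we may differentiate the heat trace term by term. This gives
\[ \tr e^{-t\Delta_g} - \tr e^{-t\Delta_{g_0}} = -t \frac{\partial}{\partial t} \int_0^1 T_s(t)\, \dd s. \]
By Proposition \ref{prop:weighted}, the integral has an expansion to all orders. Its second derivative is \( O(t^{-3}) \), since \( \sum \lambda^2 e^{-t\lambda} \leq c t^{-2} \sum e^{-t\lambda/2} \). Interpolating between the remainder and its second derivative on \( [t, 2t] \), we see that the expansion can be differentiated term by term.

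The heat trace of \( g_0 \) has no fractional powers, by Proposition \ref{prop:weighted} with \( f = 1 \) and \( V = 0 \). We can therefore take
\[ H_{n, \gamma} = -\gamma \int_0^1 P_{n, \gamma}(f_s, sV)\, \dd s. \]
Since \( f_s = V - sV^2 + \cdots \), this is balanced of weight \( \gamma \) in \( V \). Its linear part comes only from the monomial \( f_{\gamma\gamma} \), and equals \( \gamma \tau_n(\gamma) V_{\gamma\gamma} \).
\end{proof}

\subsection{Landau levels on the flat cone} \label{sec:landau}

In this section, functions \( u \) and forms \( \sigma\, \dd\bar{x} \) on \( \CC_n \) are measured by the norms of \( u \) and \( \sigma \) in \( L^2(e^{-r^2} \dd A_0) \). Let \( D_0 \) be the closure of \( \bar{\partial} \) on the compactly supported smooth functions of \( z \), and let
\[ \mathcal{P} := D_0^* D_0 = -\partial_x \partial_{\bar{x}} + \bar{x} \partial_{\bar{x}}. \]
The spectrum of \( \mathcal{P} \) is found by separation of variables, compare \cite{furtado94, biswas-son16}.

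\begin{lemma} \label{lemma:model}
The spectrum of \( \mathcal{P} \) in \( (0, 1) \) consists of the simple eigenvalues \( \theta = m/n \), \( 1 \leq m < n \), with eigenfunctions \( \bar{x}^\theta \). Moreover, \( \| D_0^* \sigma \| \geq \| \sigma \| \) on a subspace of codimension \( n - 1 \) of the domain of \( D_0^* \).
\end{lemma}
\begin{proof}
Let \( L_j^{(a)} \), \( j \geq 0 \), be the Laguerre polynomials, with \( a \in n^{-1}\ZZ_{\geq 0} \). By Laguerre's equation, \( x^a L_j^{(a)}(r^2) \) and \( \bar{x}^a L_j^{(a)}(r^2) \) are eigenfunctions, with eigenvalues \( j \) and \( j + a \) respectively. They are polynomials in \( z \) and \( \bar{z} \), and they belong to the domain of \( \mathcal{P} \). They are complete in each angular Fourier mode. This proves the first claim.

A form in the kernel of \( D_0^* \) equals \( e^{r^2} \overline{F(z)}\, \dd\bar{z} \), with \( F \) entire and \( |F|^2 e^{r^2} \) integrable on the \( z \)-plane. Hence it is zero. So \( D_0 D_0^* \) is unitarily equivalent to the restriction of \( \mathcal{P} \) to the orthogonal complement of its kernel, and the second claim follows.
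\end{proof}

Let \( \mathcal{S} \) be the space of functions \( F \) with \( r^j F \in L^2(e^{-r^2} \dd A_0) \) for all \( j \geq 0 \).

\begin{lemma} \label{lemma:decay}
Let \( \theta \) be as above, and let \( F \in \mathcal{S} \) be orthogonal to \( \bar{x}^\theta \). Then the unique solution \( v \perp \bar{x}^\theta \) of \( (\mathcal{P} - \theta) v = F \) satisfies \( v, \partial_{\bar{x}} v \in \mathcal{S} \).
\end{lemma}
\begin{proof}
We show by induction on \( j \) that \( (1 + r)^j v \) and \( (1 + r)^j \partial_{\bar{x}} v \) are square integrable. This is clear for \( j = 0 \). Let \( w = \min(1 + r, R)^j \), so that \( |\dd w| \leq j (1 + r)^{j-1} \). In the dual of the domain of \( D_0 \),
\[ (\mathcal{P} - \theta)(w v) = w F - (\partial_x w)\, \partial_{\bar{x}} v + D_0^*( v\, \bar{\partial} w ). \]
By the induction hypothesis, the right-hand side is bounded in this dual space, uniformly in \( R \). The number \( \langle w v, \bar{x}^\theta \rangle = \langle v, w \bar{x}^\theta \rangle \) is also bounded. Since \( \theta \) is an isolated simple eigenvalue, \( w v \) is bounded in the graph norm of \( D_0 \). Now let \( R \to \infty \).
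\end{proof}

\subsection{Low eigenvalues of the Kodaira Laplacian} \label{sec:low}

Let \( L \) be a holomorphic Hermitian line bundle on \( X \), and write \( e^{-\varphi} \) for the squared norm of a local holomorphic frame. We assume that \( g = \partial_z \partial_{\bar{z}} \varphi\, |\dd z|^2 \) in every chart. We also assume that near each \( p \in \Sigma \) there is a frame for which \( \varphi / r^2 \) is a smooth function of \( z \). In this frame \( \rho = \partial_x \partial_{\bar{x}} \varphi \), so the Taylor series of \( \varphi \) is
\begin{equation} \label{eq:potential}
r^2 + \sum_{a, b} \frac{V_{ab}}{(a + 1)(b + 1)}\, x^{a+1} \bar{x}^{b+1}.
\end{equation}

Sections \( u \) of \( L^k \) and \( L^k \)-valued forms \( \sigma\, \dd\bar{x} \) have squared norms given locally by \( \int |u|^2 e^{-k\varphi} \rho\, \dd A_0 \) and \( \int |\sigma|^2 e^{-k\varphi} \dd A_0 \). The operator \( D = \bar{\partial} \), defined on the Sobolev \( H^1 \) sections, is closed. The \emph{Kodaira Laplacian}
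\[ \square_k := D^* D = \rho^{-1} \big( -\partial_x \partial_{\bar{x}} + k (\partial_x \varphi) \partial_{\bar{x}} \big) \]
has compact resolvent, and \( \square_0 = \Delta / 4 \). We denote its \emph{positive} eigenvalues, with multiplicities, by \( \lambda_1(k) \leq \lambda_2(k) \leq \cdots \). Set
\[ \beta := \sum_{p \in \Sigma} (n_p - 1). \]

\begin{lemma} \label{lemma:count}
One has \( \liminf_{k \to \infty} \lambda_{\beta + 1}(k) / k \geq 1 \).
\end{lemma}
\begin{proof}
Fix a large \( R \) and put \( \delta = R / \sqrt{k} \). Take smooth functions with \( \chi_0^2 + \sum_{p \in \Sigma} \chi_p^2 = 1 \) and gradients \( O(1/\delta) \), such that \( \chi_p \) equals one on the disk \( B_\delta \) around \( p \) and is supported in \( B_{2\delta} \). For \( \sigma \) in the domain of \( D^* \), the cross terms cancel when we expand the squares, and
\[ \| D^*(\chi_0 \sigma) \|^2 + \sum_p \| D^*(\chi_p \sigma) \|^2 \leq \| D^* \sigma \|^2 + c k R^{-2} \| \sigma \|^2. \]
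The Gaussian curvature \( \kappa = -2 \rho^{-1} \partial_x \partial_{\bar{x}} \log \rho \) is \( O(r^{-2}) \). By the Bochner-Kodaira inequality on \( X \setminus \Sigma \),
\[ \| D^*(\chi_0 \sigma) \|^2 \geq \big\langle (k + \kappa/2) \chi_0 \sigma, \chi_0 \sigma \big\rangle \geq k (1 - c R^{-2}) \| \chi_0 \sigma \|^2. \]
Near \( p \), put \( w = e^{-k\varphi} \chi_p \sigma \). Then
\[ \| \chi_p \sigma \|^2 = \int |w|^2 e^{k\varphi}\, \dd A_0, \qquad \| D^*(\chi_p \sigma) \|^2 = \int |\partial_x w|^2 \rho^{-1} e^{k\varphi}\, \dd A_0. \]
On \( B_{2\delta} \), replacing \( \varphi \) by \( r^2 \) and \( \rho \) by \( 1 \) changes these weights by factors \( 1 + o(1) \) as \( k \to \infty \). After a dilation, Lemma \ref{lemma:model} applies to \( e^{kr^2} w \). It gives
\[ \| D^*(\chi_p \sigma) \|^2 \geq k (1 - o(1)) \| \chi_p \sigma \|^2, \]
provided that \( \sigma \) satisfies \( n_p - 1 \) linear conditions.

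Altogether, \( \| D^* \sigma \|^2 \geq k (1 - c R^{-2} - o(1)) \| \sigma \|^2 \) on a subspace of codimension at most \( \beta \). On the other hand, \( D \) maps the eigensections for \( \lambda_1(k), \dots, \lambda_{\beta+1}(k) \) onto a space of dimension \( \beta + 1 \) on which \( \| D^* \sigma \|^2 \leq \lambda_{\beta+1}(k) \| \sigma \|^2 \). The two spaces meet non-trivially. Let \( k \to \infty \) and then \( R \to \infty \).
\end{proof}

\begin{proposition} \label{prop:low}
The indices \( i = 1, \dots, \beta \) are in bijection with the pairs \( (p, \theta) \), where \( p \in \Sigma \) and \( \theta \in n_p^{-1}\ZZ \cap (0, 1) \), in such a way that
\[ \frac{\lambda_i(k)}{k} \sim \theta + \sum_{\gamma \in n_p^{-1}\ZZ_{>0}} \Lambda_{\theta, \gamma}\, k^{-\gamma}, \qquad k \to \infty. \]
Here \( \Lambda_{\theta, \gamma} \) is a universal balanced polynomial of weight \( \gamma \) in \( V \), evaluated at \( p \). The coefficient of \( V_{\gamma\gamma} \) in it is
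\[ -\frac{\gamma}{\gamma + 1} \frac{\Gamma(\theta + \gamma + 1)}{\Gamma(\theta)} \neq 0. \]
\end{proposition}
\begin{proof}
Fix \( (p, \theta) \) and replace \( z \) by \( k^{-1/2n} z \). Write \( v_{ab} = k^{-(a+b)/2} V_{ab} \). By \eqref{eq:potential}, the equation \( \square_k u = k \lambda u \) formally becomes
\begin{equation} \label{eq:formal}
\mathcal{P} u + \sum_{a, b} \frac{v_{ab}}{b + 1}\, x^a \bar{x}^{b+1} \partial_{\bar{x}} u = \lambda \Big( 1 + \sum_{a, b} v_{ab}\, x^a \bar{x}^b \Big) u.
\end{equation}
We solve it in formal power series in the variables \( v_{ab} \). The constant terms are \( \theta \) for \( \lambda \) and \( \bar{x}^\theta \) for \( u \), and the other coefficients of \( u \) are taken orthogonal to \( \bar{x}^\theta \).

We argue by induction on the degree of a monomial \( \prod v_{a_i b_i} \). Its coefficients \( u' \) in \( u \) and \( \lambda' \) in \( \lambda \) must satisfy
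\[ (\mathcal{P} - \theta) u' = \lambda' \bar{x}^\theta + F. \]
Here \( F \) is a finite linear combination of functions \( x^a \bar{x}^b u'' \) and \( x^a \bar{x}^{b+1} \partial_{\bar{x}} u'' \), where the \( u'' \) are earlier coefficients. So \( F \in \mathcal{S} \). Orthogonality to \( \bar{x}^\theta \) determines \( \lambda' \), and Lemma \ref{lemma:decay} gives \( u' \) with \( u', \partial_{\bar{x}} u' \in \mathcal{S} \).

The same induction shows that \( F \) and \( u' \) transform under rotations like \( \bar{x}^\theta \prod x^{a_i} \bar{x}^{b_i} \). Hence \( \lambda' = 0 \) unless the monomial is balanced. If it is balanced of weight \( \gamma \), it carries the factor \( k^{-\gamma} \). For the monomial \( v_{\gamma\gamma} \) we find
\[ \lambda' = \Big( \frac{\theta}{\gamma + 1} - \theta \Big) \frac{\langle r^{2\gamma} \bar{x}^\theta, \bar{x}^\theta \rangle}{\| \bar{x}^\theta \|^2} = -\frac{\theta \gamma}{\gamma + 1} \frac{\Gamma(\theta + \gamma + 1)}{\Gamma(\theta + 1)}, \]
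as claimed.

\jump

Next, truncate both series modulo \( k^{-M} \), and multiply \( u \) by \( \chi(k^{-1/6n} r) \), where \( \chi \) is smooth, equal to one on \( [0, 1] \) and supported in \( [0, 2] \). On the support of this function, the rescaled weight \( k\varphi \) differs from \( r^2 \) by \( O(k^{-1/2n} r^{2 + 1/n}) = o(1) \), and \( \rho = 1 + o(1) \). The true and the model norms therefore agree there up to \( 1 + o(1) \). Also, \( k^{-1} \rho\, \square_k - \mathcal{P} \) is a bounded function times \( \partial_{\bar{x}} \) there, so the resulting section belongs to the domain of \( \square_k \).

The Taylor remainders of the coefficients in \eqref{eq:formal} are bounded by \( k^{-M} \) times a polynomial in \( r \). The coefficients of \( u \) and their \( \partial_{\bar{x}} \)-derivatives lie in \( \mathcal{S} \). So the truncation produces an error \( O(k^{-M}) \), and the cut-off an error \( O(k^{-\infty}) \).

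After normalization, we have \( \beta \) quasimodes of \( k^{-1} \square_k \) with errors \( O(k^{-M}) \). Their Gram matrix tends to the identity, because different points give disjoint supports and the \( \bar{x}^\theta \) are mutually orthogonal. Choose any \( j \) of them, and take the intervals of radius \( c k^{-M} \) around their approximate eigenvalues, with \( c \) large. By the spectral theorem, the spectral projection of the union of these intervals has rank at least \( j \). By Hall's marriage theorem, the \( \beta \) approximate eigenvalues are matched, up to \( O(k^{-M}) \), with \( \beta \) eigenvalues counted with multiplicity.

These eigenvalues tend to points of \( (0, 1) \). By Lemma \ref{lemma:count}, they are \( \lambda_1(k)/k, \dots, \lambda_\beta(k)/k \) for large \( k \). In particular the formal series are real. Ordering them lexicographically gives a bijection that works for every \( M \).
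\end{proof}

\section{The case of algebraic curves}

\subsection{Characteristic exponents} \label{sec:characteristic}

Let \( E \subset \mathbb{Q}_{\geq 0} \) be a set with bounded denominators. For a positive integer \( d \), put
\[ \mu_E(d) := \min\big( E \setminus d^{-1}\ZZ \big), \qquad \min \emptyset := \infty. \]
Start with \( d_0 = 1 \). As long as \( \mu_i := \mu_E(d_{i-1}) \) is finite, let \( d_i \) be the least common denominator of \( \mu_1, \dots, \mu_i \). The process stops, and we call \( (\mu_1, \dots, \mu_s) \) the \emph{characteristic} of \( E \). The characteristic and the function \( \mu_E \) determine each other, because \( \mu_E(d) \) is the first \( \mu_i \) outside \( d^{-1}\ZZ \). The characteristic of a Puiseux series is that of its set of exponents with non-zero coefficient.

\jump

From now on, \( C \subset \PP^N \) is a reduced curve with normalization \( \nu : X \longrightarrow C \), \( h \) is a Hermitian metric on \( \PP^N \), and \( g = \nu^* h \). Let \( \Sigma \subset X \) be the set of singular branches. For \( p \in \Sigma \), choose holomorphic coordinates \( (x, y) \in \CC \times \CC^{N-1} \) centered at \( \nu(p) \). We take them orthonormal for \( h \) at that point, with the \( x \)-axis tangent to the branch. The branch then has a Puiseux parametrization
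\begin{equation} \label{eq:puiseux}
x = z^{n_p}, \qquad y = \sum_{\mu \in E_p} a_{p, \mu}\, x^\mu, \qquad a_{p, \mu} \in \CC^{N-1} \setminus \{ 0 \}.
\end{equation}
The elements of \( E_p \) are greater than one, and their least common denominator is \( n_p \). We write \( \mu_p := \mu_{E_p} \), so that \( \mu_p(d) = \infty \) exactly when \( n_p \) divides \( d \).

The characteristic of \( E_p \) is the sequence of \emph{characteristic exponents} of the branch. Its least common denominator is again \( n_p \). For \( N = 2 \), it is a complete invariant of the embedded topological type of the branch, see \cite[Chap.~5]{wall04}. For \( N > 2 \), it is the characteristic of a generic plane projection, see \cite{neumann-pichon14}.

\subsection{The induced metric} \label{sec:induced}

Let \( w_0 = x \), let \( w_1, \dots, w_{N-1} \) be the components of \( y \), and let a prime denote \( \dd / \dd x \). Near \( p \) we have \( g = \rho |\dd x|^2 \), with
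\begin{equation} \label{eq:rho}
\rho = \sum_{i, l} h_{i\bar{l}}(x, y)\, w_i' \overline{w_l'}, \qquad h_{i\bar{l}}(0) = \delta_{il}, \qquad w_0' = 1.
\end{equation}
Since \( y' \) is holomorphic in \( z \) and vanishes at the origin, \( g \) is a branched metric.

\begin{lemma} \label{lemma:adapted}
Let \( \alpha \notin d^{-1}\ZZ \) satisfy \( 0 < \alpha \leq \mu_p(d) - 1 \). Then \( V = \rho - 1 \) is \( (d, \alpha) \)-adapted at \( p \), and
\[ V_{\alpha\alpha} = \begin{cases} (\alpha + 1)^2\, |a_{p, \alpha + 1}|^2 & \textrm{if } \alpha = \mu_p(d) - 1, \\ 0 & \textrm{otherwise.} \end{cases} \]
\end{lemma}
\begin{proof}
Expand each \( h_{i\bar{l}} \) in \eqref{eq:rho} in its Taylor series. Then \( \rho \) becomes a sum of products of terms of \( x \), \( y \), \( y' \) and of their conjugates. All these terms have positive exponents. The exponents outside \( d^{-1}\ZZ \) are at least \( \alpha + 1 \) in \( y \), and at least \( \alpha \) in \( y' \).

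So the exponent of \( x \) in any product belongs to \( d^{-1}\ZZ \cup [\alpha, \infty) \). It equals \( \alpha \) only if the product has a single holomorphic factor, and this factor is a term of \( y' \). The same holds for \( \bar{x} \). Consequently, only the constant terms of the \( h_{i\bar{l}} \) contribute to \( V_{\alpha 0} \), \( V_{0 \alpha} \) and \( V_{\alpha\alpha} \). These three coefficients are thus those of \( |y'|^2 \), and the lemma follows.
\end{proof}

\subsection{Curves with equal heat expansions} \label{sec:equal}

Before the main theorems, we show that the heat expansion cannot separate the branches in general. By a \emph{double cusp} we mean a point at which a plane curve has the equation \( y^2 = x^{2m+1} \), \( m \geq 1 \), in suitable holomorphic coordinates. It is \emph{ordinary} if \( m = 1 \).

We need the leading term of the heat invariants of a surface, see \cite{OPS88, BGO90}. For \( j \geq 1 \), the integral of \( u_{j+1} \) is a non-zero constant times \( \int |\nabla^{j-1} \kappa|^2 \), plus integrals of terms of degree at least three in the curvature \( \kappa \) and its derivatives. The linear term of \( u_{j+1} \) is a divergence. Modulo divergences and cubic terms, each quadratic term is a multiple of \( \kappa \Delta^{j-1} \kappa \). Therefore
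\begin{equation} \label{eq:leading}
u_{j+1} = \varepsilon_j\, \kappa\, \Delta^{j-1} \kappa + (\textrm{degree} \geq 3) + (\textrm{divergence}), \qquad \varepsilon_j \neq 0.
\end{equation}
Since \( \kappa = -2 \partial_x \partial_{\bar{x}} V + O(V^2) \), it follows that
\begin{equation} \label{eq:quadratic}
U_{j+1}(1 + V) \equiv \varepsilon_j'\, V (\partial_x \partial_{\bar{x}})^{j+1} V, \qquad \varepsilon'_j \neq 0,
\end{equation}
modulo total derivatives and terms of degree at least three in \( V \).

\begin{theorem} \label{thm:equal}
Let \( C \) and \( C' \) be irreducible plane curves. Assume that every singular branch of either curve is centered at a double cusp, that each curve has at least two ordinary cusps, and that
\[ 4 e(X) + |\Sigma| = 4 e(X') + |\Sigma'|. \]
Then there are Hermitian metrics \( h \) and \( h' \) on \( \PP^2 \) such that the heat traces of \( (C, h) \) and \( (C', h') \) differ by \( O(t^M) \) for every \( M \).
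\end{theorem}
\begin{proof}
Near an ordinary cusp \( y^2 = x^3 \), we take the ambient metric
\[ \big( 1 + |y|^2 \psi(|x|^2) \big) |\dd x|^2 + \tfrac{4}{9}\, b_1 |\dd y|^2, \]
with \( b_1 > 0 \) and \( \psi \) smooth and real. It induces \( \rho = 1 + b_1 r + r^3 \psi(r^2) \). Near the other cusps we take \( |\dd x|^2 + |\dd y|^2 \). In all cases
\[ V \sim \sum_{j \geq 1} b_j r^{2j-1}, \]
and \( b_j \) has weight \( j - 1/2 \). At a non-ordinary cusp \( b_1 = 0 \). At an ordinary cusp, \( b_2, b_3, \dots \) can be prescribed arbitrarily, by Borel's lemma.

\jump

We first match the fractional and the logarithmic terms. By Proposition \ref{prop:trace} and \eqref{eq:expansion},
\begin{equation} \label{eq:triangular}
c_{j - 1/2} = (j - \tfrac12)\, \tau_2(j - \tfrac12) \sum_p b_j(p) + \cdots, \qquad \ell_j = \varepsilon''_j \sum_p b_1(p) b_j(p) + \cdots,
\end{equation}
where the dots involve only \( b_1, \dots, b_{j-1} \), and vanish for \( j = 1 \).

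We claim that \( \varepsilon''_j \neq 0 \). The contribution of \( p \) to \( \ell_j \) is \( -2\pi \) times the coefficient of \( x^{-1} \bar{x}^{-1} \) in \( U_{j+1}(\rho) \). This monomial never occurs in a total derivative, so \( \varepsilon''_j \) can be computed from \eqref{eq:quadratic}. Now
\[ (\partial_x \partial_{\bar{x}})^{j+1} r^{2a} = \big( a (a - 1) \cdots (a - j) \big)^2\, r^{2a - 2j - 2}, \]
and the factor is strictly positive for \( a = 1/2 \) and for \( a = j - 1/2 \). This proves the claim.

On each curve, give \( b_1 \) a small positive value at all but two of the ordinary cusps. At the remaining two, choose values close to \( 1 \) and \( 2 \) so that \( \sum b_1 = 3 \) and \( \sum b_1^2 = 5 \). Then \( c_{1/2} \) and \( \ell_1 \) agree for the two curves. Take \( \psi = 0 \) except at the two distinguished cusps of \( C \). As \( b_1 \) has different values at these two cusps, \eqref{eq:triangular} lets us choose \( b_j \) there, successively for \( j \geq 2 \), so that \( c_{j-1/2} \) and \( \ell_j \) agree. Extend the local metrics to \( \PP^2 \) by partitions of unity. The constant terms also agree, since \( c_0 = e(X)/6 + |\Sigma|/24 \) by the formula of Br\"uning and Lesch \cite{BL96} quoted in the introduction.

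\jump

It remains to match the other integer powers. Any smooth conformal change of \( g \), compactly supported in the regular part of \( C \), is induced by a conformal change of \( h \). By Proposition \ref{prop:weighted}, it affects the expansion only through the integrals of the \( u_j \), and it preserves \( c_0 \). We may thus assume that the curves have the same area and that each contains a flat disk. The difference of their heat traces is then asymptotic to a series \( \sum_{j \geq 1} e_j t^j \).

Fix a non-zero real function \( \phi \), smooth and compactly supported in the unit disk, with zero integral. A \emph{bump} of radius \( s \) and height \( \eta \) replaces the flat metric on a disk of radius \( s \) by \( (1 + \eta \phi(x/s)) |\dd x|^2 \). It preserves the area. It adds \( s^{-2j} G_j(\eta) \) to the coefficient of \( t^j \), \( j \geq 1 \), where
\[ G_j(\eta) = \int U_{j+1}(1 + \eta \phi)\, \dd A_0 = g_j \eta^2 + O(\eta^3). \]
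Here \( g_j \neq 0 \), by \eqref{eq:quadratic} and Plancherel's formula.

Suppose that \( e_1 = \dots = e_{m-1} = 0 \). For \( i = 0, \dots, m \), insert \( \binom{m}{i} \) disjoint bumps of height \( \eta \) and radius \( s (i + 1)^{-1/2} \). We place them on one curve for even \( i \), and on the other curve for odd \( i \). This changes \( e_j \) by
\[ \pm s^{-2j} G_j(\eta) \sum_{i = 0}^m (-1)^i \binom{m}{i} (i + 1)^j, \]
and the sign is at our disposal. The sum is zero for \( j < m \) and is \( (-1)^m m! \) for \( j = m \). So, for every small \( s \), some \( \eta = O(s^m) \) achieves \( e_1 = \dots = e_m = 0 \). The perturbation has \( C^{m-1} \) norm \( O(s) \).

We do this for \( m = 1, 2, \dots \), using at step \( m \) the \( m \)-th member of a fixed sequence of disjoint disks inside a compact part of each flat disk. We take \( s \) so small that the bumps fit and the \( C^{m-1} \) norm is less than \( 2^{-m} \). The metrics converge in \( C^\infty \). Each \( e_j \) is continuous under this convergence and vanishes from step \( j \) on, so it vanishes in the limit.
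\end{proof}

\begin{remark}
Curves as in Theorem \ref{thm:equal} exist for every genus and every list of double cusps containing two ordinary ones. Choose points \( p_1, p_2, \dots \) on a compact Riemann surface, with local coordinates \( z \), and a line bundle of large degree trivialized near them. Take a general triple of sections congruent to \( (1,\, i + z^2,\, z^{2m_i + 1}) \) modulo \( z^{2m_i + 2} \) at \( p_i \). At any other point the \( 1 \)-jet of the triple is unconstrained. Vanishing there, failing to be immersive, and mapping to the image of some \( p_i \) are conditions of codimension at least two, so none of them occurs. The resulting map is the normalization of a plane curve of the required kind. Thus the heat expansion determines neither the types of the cusps, nor their number, nor the genus.
\end{remark}

\subsection{Spectral determination of the branches} \label{sec:main}

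We can now read the Puiseux exponents from the coefficients \( c_\gamma \) of \eqref{eq:expansion}.

\begin{theorem} \label{thm:heat}
Let \( C \subset \PP^N \) be a reduced curve and \( h \) a Hermitian metric on \( \PP^N \). For a positive integer \( d \), let \( \mu = \min_{p \in \Sigma} \mu_p(d) \). Then \( c_\gamma = 0 \) for all \( \gamma \notin d^{-1}\ZZ \) with \( \gamma < \mu - 1 \). If \( \mu \) is finite, then
\[ c_{\mu - 1} = \mu^2 (\mu - 1) \sum_{p\, :\, \mu_p(d) = \mu} \tau_{n_p}(\mu - 1)\, |a_{p, \mu}|^2 > 0. \]
In particular, the sets \( \{ \gamma + 1 \ |\ c_\gamma \neq 0 \} \) and \( \bigcup_{p \in \Sigma} E_p \) have the same characteristic.
\end{theorem}
\begin{proof}
If \( \mu = \infty \), every \( n_p \) divides \( d \), and all the exponents in \eqref{eq:expansion} belong to \( d^{-1}\ZZ \). Otherwise, put \( \alpha = \mu - 1 \). By Lemma \ref{lemma:adapted}, \( V \) is \( (d, \alpha) \)-adapted at every \( p \in \Sigma \). Let \( \gamma \leq \alpha \), \( \gamma \notin d^{-1}\ZZ \). Proposition \ref{prop:trace} and Lemma \ref{lemma:balanced} show that \( c_\gamma = 0 \) if \( \gamma < \alpha \), and that
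\[ c_\alpha = \alpha \sum_{p \in \Sigma} \tau_{n_p}(\alpha)\, V_{\alpha\alpha}. \]
The values of \( V_{\alpha\alpha} \) are given by Lemma \ref{lemma:adapted}, and the sum is positive by Lemma \ref{lemma:positive}. Since \( d \) is arbitrary, the two sets in the statement have the same function \( \mu_E \).
\end{proof}

\begin{corollary} \label{cor:cusp}
Let \( (C, h) \) and \( (C', h') \) be reduced projective curves whose Laplacians on functions have the same spectrum.
\begin{enumerate}
\item The multiplicities of the branches of \( C \) and of \( C' \) have the same least common multiple.
\item Assume that each curve has exactly one singular branch or, more generally, that on each curve all the singular branches share one characteristic. Then the two characteristics are equal. For plane curves, the singular branches of \( C \) and \( C' \) have the same embedded topological type.
\end{enumerate}
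Moreover, a curve with a singular branch is not isospectral to any smooth closed Riemannian surface.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:heat}, the spectrum determines the function \( d \mapsto \min_p \mu_p(d) \). The least common multiple of the \( n_p \) is the smallest \( d \) at which this function is infinite. Under the assumption in (2), the function equals \( \mu_p \) for every \( p \in \Sigma \), and so it determines the characteristic. Finally, the heat trace of a smooth closed surface contains only integer powers of \( t \). A singular branch produces a fractional power, by the case \( d = 1 \) of the theorem.
\end{proof}

Theorem \ref{thm:equal} shows that the assumption in (2) cannot be dropped if only the heat expansion is used. The heat trace adds up the contributions of all the branches, whereas the low eigenvalues of the Kodaira Laplacian keep them apart.

\begin{theorem} \label{thm:kodaira}
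Let \( C \subset \PP^N \) be any reduced curve, with the Fubini-Study metrics on \( \PP^N \) and on \( \mathcal{O}(1) \). Let \( \lambda_1(k) \leq \lambda_2(k) \leq \cdots \) be the positive eigenvalues of the Kodaira Laplacian of \( \nu^* \mathcal{O}(k) \).
\begin{enumerate}
\item One has \( \liminf_k \lambda_i(k)/k < 1 \) if and only if \( i \leq \beta = \sum_p (n_p - 1) \).
\item For \( i \leq \beta \), the sequence \( \lambda_i(k)/k^2 \) is asymptotic to a Puiseux series \( S_i \) in \( 1/k \).
\item Each singular branch \( p \) accounts for exactly \( n_p - 1 \) of the series \( S_1, \dots, S_\beta \), and each of these has the same characteristic as the branch.
\end{enumerate}
Consequently, the spectra for any unbounded set of positive integers \( k \) determine the number of singular branches of \( C \) with each given characteristic. For a plane curve, they determine the embedded topological types of all its singular branches, counted with repetition.
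\end{theorem}
\begin{proof}
After a unitary transformation, the coordinates in \eqref{eq:puiseux} are standard affine coordinates. The weight of \( \mathcal{O}(1) \) is then \( \varphi = \log(1 + |x|^2 + |y|^2) \), and it is a potential for the metric. Since \( y/x \) is holomorphic in \( z \), the function \( \varphi / r^2 \) is smooth. So Section \ref{sec:low} applies, and (1) and (2) follow from Lemma \ref{lemma:count} and Proposition \ref{prop:low}. The series attached to the pair \( (p, \theta) \) is
\[ \theta\, k^{-1} + \sum_{\gamma \in n_p^{-1}\ZZ_{>0}} \Lambda_{\theta, \gamma}\, k^{-(\gamma + 1)}. \]

Let \( d \) be a positive integer and \( \mu = \mu_p(d) \). If \( \mu = \infty \), all the exponents of this series belong to \( d^{-1}\ZZ \). Otherwise, Lemmas \ref{lemma:adapted} and \ref{lemma:balanced} show that \( \Lambda_{\theta, \gamma} = 0 \) for all \( \gamma < \mu - 1 \) outside \( d^{-1}\ZZ \), and that
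\[ \Lambda_{\theta, \mu - 1} = -\mu (\mu - 1) \frac{\Gamma(\theta + \mu)}{\Gamma(\theta)}\, |a_{p, \mu}|^2 \neq 0. \]
The first exponent of the series outside \( d^{-1}\ZZ \) is therefore \( \mu_p(d) \), for every \( d \). This proves (3).

The number \( \beta \) and the series \( S_i \) are determined by the eigenvalues along any unbounded set of \( k \). A characteristic determines the multiplicity \( n \). The number of branches with that characteristic is the number of series \( S_i \) having it, divided by \( n - 1 \).
\end{proof}

\end{document}
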